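\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\Fr}[1]{\mathfrak{#1}}
\newcommand{\Q}{\B{Q}}
\newcommand{\R}{\B{R}}
\newcommand{\Z}{\B{Z}}
\newcommand{\C}{\B{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Volumes of flats in arithmetic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of volumes of the compact maximal flats in a locally symmetric orbifold of higher rank. For the split real groups of types $B_r$, $C_r$, $E_7$, $E_8$, $F_4$, and $G_2$, we prove that this set determines the commensurability class. We also prove that, when $S_n$--fields are ordered by regulator, almost every one is determined by its regulator among the fields of degree at most $n$. No transcendence conjecture is assumed. The main tool is a bound for the number of fields whose units can take part in a given polynomial relation among logarithms.
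\end{abstract}

\tableofcontents

\chapter{Introduction and main results}

\section{Length spectra and flat spectra}

An old question in geometry asks how much of a manifold can be recovered from the lengths of its closed geodesics. These lengths determine the commensurability class of an arithmetic hyperbolic surface by Reid \cite{Reid}, and of an arithmetic hyperbolic 3--manifold by Chinburg, Hamilton, Long, and Reid \cite{CHLR}. Prasad and Rapinchuk \cite{PR} extended this to many other arithmetic locally symmetric spaces, assuming Schanuel's conjecture in higher rank. Spectra built from totally geodesic submanifolds of noncompact type are studied in \cite{MR} and \cite{Meyer}.

In higher rank the counterpart of a closed geodesic is a compact maximal flat, and the counterpart of its length is the volume (see \cite{ELMV} and \cite{Oh}). Our concern is whether these volumes determine the commensurability class. In rank one a length is the logarithm of an algebraic number, and one recovers that number by exponentiating. In rank $r$ a volume is an $r\times r$ determinant of logarithms, and transcendence theory cannot at present decide when two such determinants agree. We know of no earlier unconditional result which recovers a commensurability class from these volumes.

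Throughout, $X$ is the symmetric space of a split simple real group of rank $r\ge 2$, with a fixed invariant metric. An \emph{$X$--orbifold} is a quotient $M=\Gamma\backslash X$ by a lattice in $\Isom(X)$. A maximal flat $\Cal F$ of $X$ is \emph{periodic} if its stabilizer $\Gamma_{\Cal F}$ acts cocompactly on it. The \emph{flat spectrum} $\Cal V(M)$ is the set of volumes of the quotients $\Gamma_{\Cal F}\backslash\Cal F$ for periodic $\Cal F$, taken without multiplicities.

We write $M_1\preceq M_2$ if there is an integer $m\geq 1$ such that, for every $v$ in $\Cal V(M_1)$, the number $mv$ is an integer multiple of an element of $\Cal V(M_2)$. We say the flat spectra are \emph{commensurable} if $M_1\preceq M_2$ and $M_2\preceq M_1$. Equal flat spectra are commensurable. So are the flat spectra of commensurable orbifolds, since $\preceq$ is transitive and a cover of degree $N$ multiplies each volume by an integer at most $N$.

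\section{Recovering the commensurability class}

Our first result is the converse of the last remark for the Dynkin diagrams without symmetry. It applies to compact and noncompact orbifolds alike.

\begin{thm}[Flat spectrum theorem]\label{T:Main}
Let $X$ be of type $B_r$, $C_r$, $E_7$, $E_8$, $F_4$, or $G_2$. Two $X$--orbifolds are commensurable if and only if their flat spectra are commensurable.
\end{thm}

\begin{cor}
Two finite volume quotients of the Siegel upper half space of degree $r\geq2$ with the same flat spectrum are commensurable.
\end{cor}

\section{Central simple algebras}

In type $A$ the answer is different. Let $D$ be a central simple $\Q$--algebra of degree $n\ge3$ which splits over $\R$. The norm one units of an order of $D$ form a lattice in $\SL(n;\R)$, and we say an orbifold \emph{arises from $D$} if it is commensurable with the resulting quotient. Write $d_p(D)$ for the index of $D\otimes\Q_p$.

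\begin{thm}[Local index theorem]\label{T:A}
Let $X=\SL(n;\R)/\SO(n)$ with $n\geq 3$. Let $M_1$ arise from $D_1$, and let $M_2$ be any $X$--orbifold. Then $M_1\preceq M_2$ if and only if $M_2$ arises from an algebra $D_2$ such that $d_p(D_2)$ divides $d_p(D_1)$ for every prime $p$.
\end{thm}

Thus the flat spectra are commensurable exactly when $M_2$ arises from an algebra with the same local indices as $D_1$. This leaves finitely many commensurability classes for $M_2$, and just one when $M_1=\SL(n;\Z)\backslash X$. The same ambiguity underlies the isospectral examples of Lubotzky, Samuels, and Vishne \cite{LSV}.

\section{Regulators}

The volumes in Theorem \ref{T:A} are multiples of regulators, and the proof bears on the question of whether a number field is determined by its regulator. By an \emph{$S_n$--field} we mean a number field of degree $n$ whose Galois closure has group $S_n$. Fields are counted up to isomorphism.

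\begin{thm}[Regulator theorem]\label{T:Reg}
For each $n\ge3$ there are positive constants $c,C,\kappa$ such that the following hold for all large $R$.
\begin{description}
\item[(a)] At most $CR^\kappa$ of the $S_n$--fields with regulator at most $R$ share their regulator with a nonisomorphic field of degree at most $n$.
\item[(b)] In each signature, with unit rank $r$, there are at least $\exp(cR^{1/r})$ $S_n$--fields with regulator at most $R$.
\end{description}
In particular, ordered by regulator, almost every $S_n$--field of a given signature is determined by its regulator among the fields of degree at most $n$.
\end{thm}

Part (b) comes from a classical construction, and the new assertion is (a). A similar statement holds for every polynomial relation.

\begin{thm}\label{T:Poly}
Let $n\geq 3$ and let $\Phi$ be a nonzero real polynomial in $s$ variables. There are $C,\kappa$ such that, for each $R\geq 2$, one can discard at most $CR^\kappa$ of the $S_n$--fields with regulator at most $R$ so that
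\[ \Phi(\Reg K_1,\dots,\Reg K_s)\neq0 \]
for all pairwise nonisomorphic $K_1,\dots,K_s$ among those remaining.
\end{thm}

\section{Counting in place of transcendence}

We do not exclude any individual coincidence between volumes. We show that the unexplained coincidences of size at most $R$ involve only polynomially many fields, and we construct more fields than that.

The first step combines a theorem of Binyamini and Novikov \cite{BN} with Ax's theorem \cite{Ax}. The pairing of point counting with functional transcendence is due to Pila and Zannier \cite{PZ}, and polylogarithmic counts for a relation among logarithms appear in the work of Pila \cite{Pila}. The $S_n$--fields in the second step are of the kind introduced by Ankeny, Brauer, and Chowla \cite{ABC} and by Bernstein and Hasse \cite{BH}. The final passage from tori with prescribed local behavior to the ambient group follows the approach of \cite{PR}.

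\chapter{Preliminaries}

\section{Units}

We fix $\ol\Q\subset\C$. A real number $x$ is \emph{$(g,R)$--small} if $e^x$ is an algebraic integer of degree at most $g$ whose conjugates all have modulus at most $e^R$. In that case $|x|\le gR$. A vector or matrix is $(g,R)$--small if its entries are.

\begin{lemma}\label{L:Units}
\begin{description}
\item[(a)] A lattice in $\R^r$ of covolume $v$, whose nonzero vectors have length at least $\delta$, has a basis of vectors of length $O_{r,\delta}(v)$.
\item[(b)] For $R\geq1$, a field of degree at most $g$ contains $O_g(R^g)$ units whose conjugates all have modulus at most $e^R$.
\end{description}
\end{lemma}

\begin{proof}
Part (a) follows from Minkowski's second theorem. There are finitely many algebraic integers of bounded degree with bounded conjugates. Hence the number of roots of unity is bounded in terms of $g$, and the nonzero vectors of the logarithmic unit lattice have length at least some $\delta(g)>0$. Part (b) follows by packing.
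\end{proof}

Let $K$ have degree at most $n$ and unit rank $r$. Choose fundamental units $u_1,\dots,u_r$ and embeddings $\sigma_1,\dots,\sigma_r$ representing all but one of the archimedean places. The \emph{regulator matrix} is
\[ L_K=\big(\delta_j\log|\sigma_ju_i|\big)_{i,j}, \]
where $\delta_j$ is $1$ for real $\sigma_j$ and $2$ otherwise. By Lemma \ref{L:Units} and its proof, we can choose the units so that $\det L_K=\Reg K$ and $L_K$ is $(n^2,C_n\Reg K)$--small. We always do so. The empty matrix has determinant $1$.

\section{Galois modules}

Set $\Cal M=\ol\Q^\times\otimes\Q$. For a number field $E\subset\ol\Q$, the module $\Cal M$ is a union of finite dimensional rational representations of $\Gal(\ol\Q/E)$ with finite image. It is therefore the direct sum of its isotypic parts $\Cal M_\rho$. The projection of a nonzero algebraic number to $\Cal M_\rho$ is its \emph{$\rho$--component}.

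For an $S_n$--field $K$ with Galois closure $\wt K$, the permutation representation on the embeddings of $K$ is $1\oplus\rho_K$. Here $\rho_K$ is absolutely irreducible, and the fixed field of its kernel is $\wt K$.

\begin{lemma}\label{L:Ind}
Let $K$ be an $S_n$--field with $n\geq 3$.
\begin{description}
\item[(a)] The exponentials of the entries of $L_K$ are multiplicatively independent, and their classes lie in $\Cal M_{\rho_K}$.
\item[(b)] If $\rho_K$ occurs in the permutation representation of an \'etale $\Q$--algebra $K'$ of degree at most $n$, then $K'\cong K$.
\end{description}
\end{lemma}

\begin{proof}
Part (a). Realize $\rho_K$ on the space $W$ generated by symbols $e_\sigma$, one for each embedding, with the relation $\sum e_\sigma=0$. A unit $u$ defines an equivariant map $W\lra\Cal M$ by $e_\sigma\mapsto\sigma u$, and independent units define independent maps. Since $W$ is absolutely irreducible, the evaluation map $W\otimes\mathrm{Hom}_{\Gal}(W,\Cal M)\lra\Cal M$ is injective. Hence so is the induced map $W\otimes_{\Z}\Cal O_K^\times\lra\Cal M$. The numbers in question are the images of the tensors $w_j\otimes u_i$, where $w_j=e_{\sigma_j}$ for real $\sigma_j$ and $w_j=e_{\sigma_j}+e_{\ol\sigma_j}$ otherwise. The $w_j$ are independent because one place was omitted.

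Part (b). The permutation representation of $K'$ also contains the trivial one, so it equals $1\oplus\rho_K$. Thus $\Gal(\wt K/\Q)=S_n$ acts faithfully on the $n$ homomorphisms $K'\lra\ol\Q$, and each transposition fixes $n-2$ of them. An automorphism of $S_n$ which preserves transpositions is inner.
\end{proof}

\section{Arithmetic lattices and periodic flats}

By the arithmeticity theorem of Margulis \cite{Margulis}, every $X$--orbifold is commensurable with $\B G(\Cal O_k)\backslash X$ for a pair $(k,\B G)$ of the following kind. The field $k\subset\R$ is totally real, and $\B G$ is an adjoint absolutely simple $k$--group of the type of $X$. The group $\B G$ is split at the place $v_0$ given by the inclusion $k\subset\R$, and is anisotropic at the other real places. Isomorphic $k$--groups give commensurable orbifolds. As $\preceq$ depends only on commensurability classes, we assume from now on that
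\[ M_i=\Gamma_i\backslash X,\qquad \Gamma_i=\B G_i(\Cal O_{k_i}). \]

For a maximal flat $\Cal F$, let $A_{\Cal F}\cong\R^r$ be its group of transvections. It is normal in the stabilizer of $\Cal F$ in $\Isom(X)$. Because the real group is split, its index $w$ there is finite, and $w$ does not depend on $\Cal F$. So if $\Cal F$ is periodic for $\Gamma$ with volume $v$, then $\Gamma\cap A_{\Cal F}$ is a lattice of covolume $jv$ for a divisor $j$ of $w$. We call a subgroup of $\Gamma$ a \emph{flat subgroup} if it is a lattice in some $A_{\Cal F}$.

\begin{lemma}[Transfer lemma]\label{L:Transfer}
If $M_1\preceq M_2$, then there are positive constants $\lambda,g,C$ with the following property. For every flat subgroup of $\Gamma_1$, of covolume $v$, there are a maximal $k_2$--torus $\B T$ of $\B G_2$ and a $(g,Cv)$--small $r\times r$ matrix $Y$ such that
\begin{description}
\item[(a)] $|\det Y|=\lambda v$;
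\item[(b)] if $E\supset k_2$ is a number field, and $\rho$ is an irreducible representation of $\Gal(\ol\Q/E)$ which does not occur in $X^*(\B T)\otimes\Q$, then every $e^{Y_{ij}}$ has trivial $\rho$--component.
\end{description}
\end{lemma}

\begin{proof}
The number $v$ is an integer multiple of an element of $\Cal V(M_1)$. With $m$ as in the definition of $\preceq$, the number $wmv$ is then an integer multiple of the covolume of a flat subgroup of $\Gamma_2$. Passing to a sublattice, we obtain a flat subgroup $\Lambda<\Gamma_2$ of covolume exactly $wmv$. Its Zariski closure $\B T$ is a maximal torus, and is defined over $k_2$ because $\Lambda\subset\B G_2(k_2)$. Let $\alpha_1,\dots,\alpha_r$ be simple roots of $\B T$, and embed $\Lambda$ in $\R^r$ by $\log a=(\log\alpha_j(a))_j$.

For $a$ in $\Lambda$, the number $\alpha_j(a)$ is an eigenvalue of $\mathrm{Ad}(a)$. It is therefore an algebraic integer of degree at most $g=[k_2:\Q]\dim\B G_2$. At the places other than $v_0$ the eigenvalues of $\mathrm{Ad}(a)$ have modulus one. Hence all conjugates of $\alpha_j(a)$ have modulus at most $\exp(O(\|\log a\|))$. As in Lemma \ref{L:Units}, this bounds $\|\log a\|$ below for $a\ne1$, uniformly in $\Lambda$. So $\Lambda$ has a basis $a_1,\dots,a_r$ with $\|\log a_i\|=O(v)$.

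Put $Y_{ij}=\log\alpha_j(a_i)$. Then $Y$ is small as asserted, and $|\det Y|$ is a fixed multiple of the covolume of $\Lambda$. For (b), note that $\chi\mapsto\chi(a_i)$ is a $\Gal(\ol\Q/k_2)$--equivariant map from $X^*(\B T)\otimes\Q$ to $\Cal M$.
\end{proof}

Our flat subgroups come from units in the following way.

\begin{lemma}\label{L:Flats}
Let $(k,\B G)$ be as above. Let $D_1,\dots,D_s$ be central simple $k$--algebras, split at $v_0$, whose degrees satisfy $\sum(n_i-1)=r$, and let
\[ \varphi\colon\prod\SL_1(D_i)\lra\B G \]
be a $k$--homomorphism with finite kernel. There is $c>0$ with the following property. Suppose $K_i/k$ is a field of degree $n_i$ which embeds in $D_i$ and is totally split at $v_0$. Suppose $U_i$ is a group of units of $K_i$, of relative norm one and positive at the places over $v_0$, whose logarithms at $n_i-1$ of those places form a lattice of covolume $\Delta_i$. Then $\B G(\Cal O_k)$ has a flat subgroup of covolume $c\prod\Delta_i$.
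\end{lemma}

\begin{proof}
Each $D_i$ has finitely many conjugacy classes of maximal orders \cite{Reiner}. Choose representatives. The preimage of $\B G(\Cal O_k)$ meets each product of norm one groups of representatives in a subgroup of finite index. So there is a single $m$ such that $\varphi$ maps all $m$th powers from these products into $\B G(\Cal O_k)$.

Embed $K_i$ so that $\Cal O_{K_i}$ lies in a representative. Then $\varphi(\prod U_i^m)$ is a flat subgroup. The split maximal tori of $\prod\SL(n_i;\R)$ are conjugate, so the ratio of its covolume to $\prod\Delta_i$ depends only on $m$ and $\varphi$.
\end{proof}

We also use the standard criterion for embedding: a field of degree $n$ over $k$ embeds in a central simple $k$--algebra of degree $n$ if and only if each of its local degrees is divisible by the corresponding local index \cite{Reiner}.

\chapter{Polynomial relations among logarithms}

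In this chapter we prove the bound on which all four theorems rest.

\section{Covering the solutions by affine subspaces}

We need two results. The first is the version for families of the theorem of Binyamini and Novikov. It concerns sets definable in the structure
\[ \R^{\mathrm{RE}}=(\R,<,+,\cdot,\exp|_{[0,1]},\sin|_{[0,\pi]}). \]

\begin{thm}[Binyamini--Novikov; {\cite[Theorem 3]{BN}}]\label{T:BN}
Let $A\subset\R^p\times\R^q$ be definable in $\R^{\mathrm{RE}}$. There are $C,\kappa$ such that, for every $y$ in $\R^q$ and $H\ge3$, there are at most $C(\log H)^\kappa$ smooth connected semialgebraic sets $S\subset\R^p$ with the following property. Each rational point of the fiber $A_y$ of height at most $H$ lies on one of the sets $S$, and has a neighborhood in that set which is contained in $A_y$.
\end{thm}

The second is due to Ax.

\begin{thm}[Ax; \cite{Ax}]\label{T:Ax}
Let $f_1,\dots,f_s$ be analytic functions on a connected analytic manifold which are $\Q$--linearly independent modulo constants. Then the transcendence degree of $\C(f_1,\dots,f_s,e^{f_1},\dots,e^{f_s})$ over $\C$ is at least $s$ plus the generic rank of the Jacobian of $(f_1,\dots,f_s)$.
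\end{thm}

If the $e^{f_i}$ are semialgebraic, then the field they generate has transcendence degree equal to that rank. In this case the $f_i$ are algebraically independent over $\C$.

We call an affine subspace of $\R^N$ \emph{rational} if its direction is spanned by rational vectors. It need not contain a rational point.

\begin{prop}\label{P:Cover}
Fix $g$ and a real polynomial $P$ in $N$ variables. There are $C,\kappa$ such that, for $R\geq2$, the $(g,R)$--small zeros of $P$ lie in a union of at most $CR^\kappa$ rational affine subspaces, on each of which $P$ vanishes identically.
\end{prop}

\begin{proof}
If $x$ is a small zero, then $e^{x_i}$ is the $j_i$th smallest real root of its minimal polynomial, which has some degree $d_i\le g$. There are boundedly many choices of the $d_i$ and $j_i$, so we fix them.

Let $U\subset\R^{d_1+\dots+d_N}$ be the open semialgebraic set of tuples $h=(h_1,\dots,h_N)$ in which $h_i$ is a monic separable polynomial of degree $d_i$ with at least $j_i$ real roots. The $j_i$th smallest real root $\xi_i(h)$ is an analytic semialgebraic function on $U$. For $(m,b)$ in $\R^N\times\R^N$, let $A_{m,b}$ be the set of $h$ in $U$ for which there is $t$ in $[0,1]^N$ with
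\[ \xi_i(h)=b_ie^{t_i}\quad(1\le i\le N),\qquad P(m+t)=0. \]
This is a definable family, the coefficients of $P$ being further parameters.

The minimal polynomials of a small zero form an integer point of height $e^{O(R)}$. It lies in one of the $O(R^N)$ fibers with $m\in\Z^N$, $|m_i|\le gR+1$, and $b_i=e^{m_i}$. Applying Theorem \ref{T:BN} to these fibers, we obtain $R^{O(1)}$ smooth connected semialgebraic sets $S$. For each small zero $x$ there is a connected open subset $S_x\subset U$ of one of them such that the map $f=(\log\xi_1,\dots,\log\xi_N)$ is defined on $S_x$, takes the value $x$, and satisfies $P\circ f=0$.

Let $V_x$ be the smallest rational affine subspace containing $f(S_x)$. Choose integral linear forms which restrict to a system of coordinates on $V_x$. By minimality, their composites with $f$ are $\Q$--linearly independent modulo constants. The exponentials of these composites are monomials in the $\xi_i$, hence semialgebraic. By Theorem \ref{T:Ax} the composites are algebraically independent, and so $P$ vanishes on $V_x$.

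It remains to bound the number of subspaces $V_x$ which come from a single $S$. As $S$ is a connected Nash manifold, its complex Zariski closure $Z$ is irreducible, and each $S_x$ is Zariski dense in $Z$. The variety
\[ Z'=\{(h,\xi)\in Z\times\C^N:\ h_i(\xi_i)=0\text{ for all }i\} \]
is finite over $Z$ of degree at most $g^N$, so at most $g^N$ of its components dominate $Z$. The Zariski closure of the graph of $(\xi_1,\dots,\xi_N)$ over $S_x$ is one of these components. That component determines which Laurent monomials in the $\xi_i$ are constant on $S_x$, together with their values. It therefore determines $V_x$.
\end{proof}

\section{Exceptional fields}

A single subspace may contain many small zeros. The next result shows that it nevertheless accounts for boundedly many fields.

\begin{thm}[Exceptional field theorem]\label{T:Exc}
Fix a number field $E$, an integer $g$, and a real polynomial $P$ on $\R^a\times\R^b$. There are $C,\kappa$ and, for each $R\geq2$, a set $\Cal E(R)$ of at most $CR^\kappa$ extensions of $E$ of degree at most $C$, with the following property. Let $(x,y)$ be a $(g,R)$--small zero of $P$, and let $\rho$ be an irreducible rational representation of $\Gal(\ol\Q/E)$ with finite image. Suppose that
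\begin{description}
\item[(1)] the polynomial $P(\,\cdot\,,y)$ is not identically zero;
\item[(2)] the numbers $e^{x_i}$ are multiplicatively independent, with classes in $\Cal M_\rho$;
\item[(3)] each $e^{y_j}$ has trivial $\rho$--component.
\end{description}
Then the fixed field of $\ker\rho$ belongs to $\Cal E(R)$.
\end{thm}

\begin{proof}
Consider those subspaces $V$ from Proposition \ref{P:Cover} whose direction does not contain $\R^a\times\{0\}$. For each of them, choose an integral linear form $u\cdot x+u'\cdot y$ which is constant on $V$ and has $u\neq0$. Let $\gamma_V$ be the exponential of its value on $V$. We may assume that $V$ contains a small point, so that $\gamma_V$ is algebraic of degree at most $g^{a+b}$. Let $E_V$ be the Galois closure of $E(\gamma_V)$ over $E$, and let $\Cal E(R)$ consist of all fields between $E$ and some $E_V$. Since the $E_V$ have bounded degree, this set has the required size.

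Now take $(x,y)$ and $\rho$ as in the statement, and a subspace $V$ from Proposition \ref{P:Cover} containing $(x,y)$. By (1), it is one of those just considered, and
\[ \gamma_V=\prod_i (e^{x_i})^{u_i}\prod_j(e^{y_j})^{u'_j}. \]
By (2) and (3), the $\rho$--component of $\gamma_V$ is the class of the first product, which is nontrivial. The Galois module generated by $\gamma_V$ in $\Cal M$ therefore contains $\rho$. As $\Gal(\ol\Q/E_V)$ acts trivially on this module, the fixed field of $\ker\rho$ lies in $E_V$.
\end{proof}

\chapter{The flat spectrum theorem}

In this chapter $X$ has one of the types listed in Theorem \ref{T:Main}. We construct many flats from products of quaternion groups, and use Theorem \ref{T:Exc} to carry their splitting fields from one orbifold to the other.

\section{Quaternion subgroups of maximal rank}

We use the following form of the Hasse principle; see \cite[Section 5]{Borovoi}.

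\begin{thm}\label{T:Hasse}
Let $\B H$ be a connected semisimple group over a number field $k$, with fundamental group $\mu$. For finite $v$, the connecting map $H^1(k_v,\B H)\lra H^2(k_v,\mu)$ is bijective. The map
\[ H^1(k,\B H)\lra H^2(k,\mu)\times\prod_{v\mid\infty}H^1(k_v,\B H) \]
is injective, and its image consists of the tuples whose images in $H^2(k_v,\mu)$ agree for every archimedean $v$.
\end{thm}

Let $\B G_0$ be the split adjoint group of the type of $X$. It has no outer automorphisms, so its $k$--forms are classified by $H^1(k,\B G_0)$. Its fundamental group $Z$ is trivial or $\mu_2$, so a class in $H^2(k,Z)$ is determined by the set of places where it is nontrivial. For a pair $(k,\B G)$ as in Chapter 2, the real forms of $\B G$ are prescribed. Theorem \ref{T:Hasse} thus gives the following.

\begin{cor}\label{C:Hasse}
The $k$--group $\B G$ is determined by the field $k\subset\R$ and the set of finite places at which $\B G$ is split.
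\end{cor}

\begin{lemma}\label{L:Quat}
Let $\Fr p$ be a finite place at which $\B G$ is split. There are quaternion $k$--algebras $D_1,\dots,D_r$, all split at $v_0$ and at $\Fr p$, and a $k$--homomorphism $\prod\SL_1(D_i)\lra\B G$ with finite kernel.
\end{lemma}

\begin{proof}
Each of our root systems contains $r$ strongly orthogonal roots. These give a subgroup $\B H=(\SL_2)^r/\mu$ of $\B G_0$, where $\mu\subset(\mu_2)^r$. The image of $(\SL_2)^r$ in the simply connected cover of $\B G_0$ contains a maximal torus, and hence contains $Z$. So the natural map $\mu\lra Z$ is onto. We may write it as a projection $\mu=Z\times\mu'\lra Z$, where $\mu'$ is a power of $\mu_2$.

Let $\eta\in H^1(k,\B G_0)$ be the class of $\B G$, with image $\beta$ in $H^2(k,Z)$. For each real place $v$, the class $\eta_v$ lifts to some $\zeta_v$ in $H^1(k_v,\B H)$. Indeed, over $\R$ the group $\B H$ contains an anisotropic maximal torus of $\B G_0$, and the cohomology of such a torus surjects onto that of $\B G_0$ \cite[Lemma 10.2]{Kottwitz}. We take $\zeta_{v_0}$ trivial. The image of $\zeta_v$ in $H^2(k_v,\mu)$ has the form $(\beta_v,\beta_v')$.

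The group $H^2(k,\mu')$ is a power of the $2$--torsion in the Brauer group of $k$. Using an auxiliary finite place to satisfy reciprocity, we find a class $\beta'$ in it which has real components $\beta_v'$ and is trivial at $\Fr p$. By Theorem \ref{T:Hasse}, there is $\zeta$ in $H^1(k,\B H)$ with image $(\beta,\beta')$ and real components $\zeta_v$. By the same theorem, $\zeta$ maps to $\eta$, and $\zeta$ is trivial at $\Fr p$ because $\beta$ and $\beta'$ are. Twisting $(\SL_2)^r\lra\B G_0$ by a cocycle representing $\zeta$ gives the homomorphism.
\end{proof}

\section{Quadratic extensions with a small unit}

Let $t\in\Cal O_k$ satisfy $t>2$, with all its other conjugates in $(-2,2)$. Write $\eps_t$ for the larger root of $z^2-tz+1$. The field $k(\eps_t)$ is quadratic over $k$, split at $v_0$, and nonsplit at the other real places. The number $\eps_t$ is a unit of relative norm one.

\begin{lemma}\label{L:Quad}
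Prescribe split or nonsplit behavior at each of finitely many finite places of $k$. For large $B$, there are $\gg B$ such elements $t$ in $[B,2B]$ for which $k(\eps_t)$ has the prescribed behavior.
\end{lemma}

\begin{proof}
Every quadratic \'etale algebra over $k_{\Fr p}$ is generated by a unit of norm one, and every element sufficiently close to the trace of that unit defines the same algebra. So the prescribed behavior holds for all $t$ in some coset $t_0+\Fr a$ of a nonzero ideal.

Let $d=[k:\Q]$ and view $\Fr a$ as a lattice in $\R\times\R^{d-1}$. Its projection to the second factor is dense, so its translates of $\R\times(-2,2)^{d-1}$ cover $\R^d$. By compactness of $\R^d/\Fr a$, the same holds for $(-b,b)\times(-2,2)^{d-1}$ for some $b$. Hence every interval of length $2b$ contains an element of $t_0+\Fr a$ whose other conjugates lie in $(-2,2)$.
\end{proof}

\section{The proof of Theorem \ref{T:Main}}

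\begin{prop}\label{P:Tori}
Suppose $M_1\preceq M_2$, and let $E=k_1k_2\subset\R$. Let $\Fr p$ be a finite place of $k_1$ at which $\B G_1$ is split, and let $\Fr q$ be any other finite place of $k_1$. There are quadratic extensions $K_1,\dots,K_r$ of $k_1$, split at $\Fr p$ and nonsplit at $\Fr q$, and a maximal $k_2$--torus of $\B G_2$ whose splitting field over $E$ is $EK_1\cdots K_r$.
\end{prop}

\begin{proof}
Take $D_1,\dots,D_r$ from Lemma \ref{L:Quat}. Let $\Sigma(B)$ be the set of $t$ in $[B,2B]$ as above for which $k_1(\eps_t)$ is split at $\Fr p$, and nonsplit at $\Fr q$ and at every finite place where some $D_i$ ramifies. These fields embed in every $D_i$, and $\#\Sigma(B)\gg B$ by Lemma \ref{L:Quad}.

Given $t_1,\dots,t_r$ in $\Sigma(B)$, put $K_i=k_1(\eps_{t_i})$ and $x_i=\log\eps_{t_i}$. Lemmas \ref{L:Flats} and \ref{L:Transfer} provide a maximal $k_2$--torus $\B T$ of $\B G_2$ and a matrix $Y$ with
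\begin{equation}\label{E:Rel}
(\det Y)^2-\lambda^2(x_1\cdots x_r)^2=0.
\end{equation}
Here the $x_i$ and $Y$ are $(g,R)$--small with $R=C(\log B)^r$. The positive constants $\lambda,g,C$ depend neither on $B$ nor on the $t_i$.

Apply Theorem \ref{T:Exc} over $E$ to the polynomial in (\ref{E:Rel}), with one of the $x_i$ as the first block of variables. By symmetry, the same set $\Cal E(R)$ serves for every $i$. It has $(\log B)^{O(1)}$ elements. By Lemma \ref{L:Units}(b), any given field equals $E(\eps_t)$ for only $(\log B)^{O(1)}$ elements $t$ of $\Sigma(B)$. So for large $B$ we can choose the $t_i$ such that the fields $EK_i$ are distinct, are different from $E$, and do not belong to $\Cal E(R)$.

Let $\chi_i$ be the quadratic character of $EK_i/E$. The class of $\eps_{t_i}$ is a nontrivial element of $\Cal M_{\chi_i}$, and the $\chi_i$ are distinct. Suppose $\chi_i$ did not occur in $X^*(\B T)\otimes\Q$. By Lemma \ref{L:Transfer}(b), conditions (2) and (3) of Theorem \ref{T:Exc} would then hold for $x_i$ and $\chi_i$. Condition (1) holds because the other $x_j$ are nonzero. We would get $EK_i\in\Cal E(R)$, contrary to our choice.

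So every $\chi_i$ occurs. Since $\B T$ has dimension $r$,
\[ X^*(\B T)\otimes\Q\cong\chi_1\oplus\dots\oplus\chi_r \]
as a representation of $\Gal(\ol\Q/E)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
One implication was noted in the introduction. For the other, assume the flat spectra are commensurable, and set $E=k_1k_2$.

We first show that $E=k_2$. Suppose not. Choose a rational prime $p$ which splits completely in $E$ and such that $\B G_1$ is split at every place over $p$. There are two distinct embeddings $E\lra\Q_p$ which agree on $k_2$. They must differ on $k_1$, so they define distinct places $\Fr p$ and $\Fr q$ of $k_1$. The torus $\B T$ of Proposition \ref{P:Tori} becomes split over $\Q_p$ under the first embedding and not under the second. This is impossible, since $\B T$ is defined over $k_2$. Hence $k_1\subset k_2$, and by symmetry $k_1=k_2$.

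Now let $\Fr p$ be any finite place at which $\B G_1$ is split. By Proposition \ref{P:Tori}, the group $\B G_2$ has a maximal torus which splits at $\Fr p$. By symmetry, the two groups are split at the same finite places. They are therefore isomorphic by Corollary \ref{C:Hasse}, and $M_1$ and $M_2$ are commensurable.
\end{proof}

\chapter{Regulators and central simple algebras}

\section{Fields with small regulator}

We need the construction of \cite{ABC} and \cite{BH} with a count and with local conditions.

\begin{prop}\label{P:Fields}
Fix $n\ge3$ and a signature $(r_1,r_2)$ of degree $n$, and put $r=r_1+r_2-1$. Fix also a positive integer $c$, a finite set $S$ of primes, and a number field $\ell$. For large $B$ there are $\gg B/(\log B)^r$ pairwise nonisomorphic $S_n$--fields $K$ of this signature such that
\begin{description}
\item[(a)] $\Reg K\ll(\log B)^r$;
\item[(b)] $K\otimes\Q_p\cong\Q_p[z]/(z^n-c)$ for $p$ in $S$;
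\item[(c)] $\Gal(\ell\wt K/\ell)=S_n$.
\end{description}
\end{prop}

\begin{proof}
Put $h_i=z-a_i$ for $i\le r_1$ and $h_i=(z-a_i)^2+b_i^2$ for $r_1<i\le r+1$. Let
\[ h=\prod h_i,\qquad f=h-c. \]
The $n$ parameters range over the multiples of a fixed integer $Q$ with
\[ 3iB\le a_i\le(3i+1)B,\qquad B\le b_i\le 2B. \]
This gives $\gg B^n$ tuples. We take $Q$ divisible by $c$ and by high powers of the primes in $S$. Then $f\equiv z^n-c$ modulo $Q$, and (b) holds for $K=\Q[z]/(f)$ by Krasner's lemma. Write $z_1,\dots,z_n$ for the roots of $h$, numbered so that $h_i(z_i)=0$ for $i\le r+1$.

We next compute the Galois group. Regard the parameters as indeterminates over $\C$. They generate the field $\C(z_1,\dots,z_n)$, which is Galois over the field $F$ generated by the coefficients of $h$. Over $F$ the polynomial $f$ is generic. Its group is $S_n$, and inertia along its discriminant divisor is generated by a transposition. The discriminants of $h$ and $f$ are irreducible, and their divisors differ, as one sees at $h=z^n$. So $\C(z_1,\dots,z_n)/F$ is unramified along the discriminant of $f$. The group of $f$ over $\C(z_1,\dots,z_n)$ is thus a normal subgroup of $S_n$ containing a transposition, and equals $S_n$.

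It follows that the rational tuples for which $f$ does not have group $S_n$ over $\ell$ form a thin set. Such a set has $O(B^{n-1/2}\log B)$ integer points in our range \cite[Chapter 3]{Serre}. We discard them. Each remaining tuple defines an $S_n$--field $K=\Q(\theta)$, with $f(\theta)=0$, satisfying (c).

The $z_j$ have size $O(B)$ and are at distance at least $B$ from each other. By Rouch\'e's theorem, $f$ has exactly one root $\theta_j=z_j+O(B^{1-n})$ near each $z_j$. So $K$ has the required signature.

We claim that the numbers
\[ \eta_i=h_i(\theta)^n/c^{\deg h_i}\qquad(1\le i\le r+1) \]
are units. Since $\prod_j(\theta-z_j)=c$, we need only consider valuations $\nu$ of $K(\sqrt{-1})$ with $\nu(c)>0$. For some $j$ we have $\nu(\theta-z_j)\le\nu(c)/n$, while $\nu(z_j-z_l)\geq\nu(c)$ for all $l$. Hence all the $\nu(\theta-z_l)$ are equal, their common value is $\nu(c)/n$, and $\nu(\eta_i)=0$.

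Let $\sigma_j$ send $\theta$ to $\theta_j$. For large $B$, the square matrix $(\delta_j\log|\sigma_j\eta_i|)$ of size $r+1$ has positive off-diagonal entries of size $O(\log B)$, and its rows sum to zero. Deleting the last row and column leaves a strictly diagonally dominant matrix. Its determinant is nonzero and is $O((\log B)^r)$, which proves (a).

Finally we bound the number of tuples which give a single field $K$. The logarithmic vector of $\eta_1$ has length $O(\log B)$ and lies in the unit lattice of $K$. By the packing argument of Lemma \ref{L:Units}, there are $O((\log B)^r)$ possible values of $\log|h_1(\theta_2)|$. This quantity equals $\log|h_1(z_2)|+O(B^{-n})$, and the derivative of $\log|h_1(z_2)|$ with respect to $a_2$ is $\gg1/B$. So for large $B$, its value and the other parameters determine $a_2$. Each field therefore arises from $O(B^{n-1}(\log B)^r)$ tuples.
\end{proof}

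\section{The proofs of Theorems \ref{T:Reg} and \ref{T:Poly}}

In both proofs we apply Theorem \ref{T:Exc} with $E=\Q$ to finitely many polynomials, one for each choice of unit ranks, and take the union of the exceptional sets. Each exceptional field has boundedly many subfields. So $R^{O(1)}$ exceptional fields account for $R^{O(1)}$ $S_n$--fields.

\begin{proof}[Proof of Theorem \ref{T:Reg}]
Part (a). Let $K$ be an $S_n$--field, and let $K'$ be a nonisomorphic field of degree at most $n$ with $\Reg K=\Reg K'\le R$. Then $(L_K,L_{K'})$ is an $(n^2,C_nR)$--small zero of $\det x-\det y$. We check the conditions of Theorem \ref{T:Exc} for $\rho_K$. Condition (1) holds because $K$ has positive unit rank, and (2) is Lemma \ref{L:Ind}(a). The conjugates of a unit of $K'$ span a quotient of the permutation representation of $K'$, so (3) follows from Lemma \ref{L:Ind}(b). Thus $\wt K$ is exceptional.

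Part (b). Apply Proposition \ref{P:Fields} with $\log B$ a small constant multiple of $R^{1/r}$.

For the last assertion, note that each of these counts is finite. Indeed, $K$ is generated by any of its fundamental units, and these are bounded in terms of the regulator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Poly}]
We use induction on $s$, the case $s=0$ being trivial. Expand $\Phi$ in powers of its first variable and choose a nonzero coefficient. After discarding $R^{O(1)}$ fields, we may assume that this coefficient does not vanish at $(\Reg K_2,\dots,\Reg K_s)$. If $\Phi(\det L_{K_1},\dots,\det L_{K_s})=0$, then Theorem \ref{T:Exc} applies with $x=L_{K_1}$ and $\rho=\rho_{K_1}$, by Lemma \ref{L:Ind}. So it suffices to discard also the fields whose Galois closure is exceptional.
\end{proof}

\section{The proof of Theorem \ref{T:A}}

Here $r=n-1$, $k_1=\Q$, and $\B G_1=\PGL_1(D_1)$.

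\begin{proof}
Suppose $M_1\preceq M_2$. Let $\ell/k_2$ be the smallest extension over which $\B G_2$ becomes an inner form. Fix a prime $q$ and put $d=d_q(D_1)$. Let $S$ consist of $q$ and the primes at which $D_1$ ramifies. Choose a positive integer $c$ which lies in $q^{n/d}(\Z_q^\times)^n$ and has valuation one at the other primes of $S$.

At those other primes, $z^n-c$ is Eisenstein. Over $\Q_q$ its roots have valuation $1/d$, so each irreducible factor has degree divisible by $d$. Writing $c=q^{n/d}u^n$, we see that the Eisenstein polynomial $z^d-qu^d$ is one of the factors. Consequently, the totally real fields $K$ given by Proposition \ref{P:Fields} for $c$, $S$, and $\ell$ embed in $D_1$, and each has a place over $q$ of degree exactly $d$.

Apply Lemma \ref{L:Flats} to the squares of the units of $K$, and then apply Lemma \ref{L:Transfer}. We obtain a maximal $k_2$--torus $\B T$ of $\B G_2$ and a matrix $Y$ with
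\[ (\det Y)^2-\lambda^2(\det L_K)^2=0. \]
Here $\lambda>0$ is fixed, and both matrices are $(g,R)$--small with $R=C(\log B)^r$. Let $\Cal E(R)$ be the exceptional set over $k_2$ for this polynomial. It has $(\log B)^{O(1)}$ elements, while there are $\gg B/(\log B)^r$ fields $K$. So for large $B$ we can choose $K$ with $k_2\wt K\notin\Cal E(R)$.

By Proposition \ref{P:Fields}(c), the representation $\rho_K$ remains irreducible over $k_2$. By Theorem \ref{T:Exc} and Lemmas \ref{L:Ind}(a) and \ref{L:Transfer}(b), it occurs in $X^*(\B T)\otimes\Q$. Comparing dimensions,
\[ X^*(\B T)\otimes\Q\cong\rho_K \]
as representations of $\Gal(\ol\Q/k_2)$.

Thus $\B G_2$ splits over the totally real field $k_2\wt K$. It is then split at every real place of $k_2$, which forces $k_2=\Q$. Moreover $\ell\subset\wt K$, and Proposition \ref{P:Fields}(c) gives $\ell=\Q$. Hence $\B G_2=\PGL_1(D_2)$ for an algebra $D_2$, which is determined up to taking its opposite.

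The torus $\B T$ comes from an \'etale subalgebra $K'$ of $D_2$ of degree $n$, whose permutation representation is $1\oplus\rho_K$. By Lemma \ref{L:Ind}(b), $K'\cong K$. So $K$ embeds in $D_2$, and $d_q(D_2)$ divides $d$. As $q$ was arbitrary, the direct implication follows.

For the converse, let $\Gamma$ be the norm one group of an order of $D_1$, and let $v$ be the volume of a periodic flat $\Cal F$ for $\Gamma$. The elements of $\Gamma$ which act as transvections of $\Cal F$ are units in a totally real \'etale subalgebra $K$ of degree $n$. They form a group of rank $n-1$, so $K$ is a field by Dirichlet's theorem. The logarithmic lattice of all units of $K$ has covolume $c_X\Reg K$ in $A_{\Cal F}$, where $c_X$ depends only on $X$. Hence $wv$ is an integer multiple of $c_X\Reg K$.

The hypothesis on local indices shows that $K$ embeds in $D_2$. By the proof of Lemma \ref{L:Flats}, there is an integer $m$, independent of $K$, such that the $2m$th powers of the units of $K$ give a flat subgroup of $\Gamma_2$. Its covolume is $(2m)^rc_X\Reg K$. Therefore $(2m)^rwv$ is an integer multiple of an element of $\Cal V(M_2)$, as required.
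\end{proof}

\chapter{Examples and remaining cases}

\section{Division algebras of degree three}

A division $\Q$--algebra of degree three has local invariants $\pm1/3$ at its ramified primes, and their sum is an integer. By strong rigidity, two such algebras give commensurable orbifolds only if they are isomorphic or opposite.

With two or three ramified primes, the ramification set determines the invariants up to a common sign. By Theorem \ref{T:A}, the flat spectrum then determines the commensurability class among all finite volume quotients of $\SL(3;\R)/\SO(3)$. With four ramified primes, the invariants
\[ \big(\tfrac13,\tfrac13,-\tfrac13,-\tfrac13\big)\qquad\text{and}\qquad\big(\tfrac13,-\tfrac13,\tfrac13,-\tfrac13\big) \]
give incommensurable compact 5--orbifolds with commensurable flat spectra. So Theorem \ref{T:Main} does not extend to type $A$.

\section{What is not proved}

We have not treated nonsplit real groups, the types $D_r$ and $E_6$, or pairs of lattices which are both of outer type $A$. Theorem \ref{T:Reg} orders fields by regulator, and it does not give the corresponding statement for the ordering by discriminant. Finally, by Lemma \ref{L:Ind}, Schanuel's conjecture implies that there are no exceptions at all in Theorem \ref{T:Reg}(a). Our argument bounds their number but does not rule them out.

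\end{document}
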